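\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\rr{\mathbb{R}}
\def\rrd{\rr^d}
\def\eps{\varepsilon}
\def\E{\mathcal{E}}
\def\Lo{\underline{\Lambda}}
\def\Up{\overline{\Lambda}}

\begin{document}

\title[Optimal bounds for a nonlocal eigenvalue]
{Optimal bounds for the first eigenvalue of nonlocal diffusion problems given by nonlinear diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the first eigenvalue in $\rrd$ of the nonlocal $p$-Laplacian, $1\le p<\infty$, with kernel $K(x,y)=\psi(y-a(x))+\psi(x-a(y))$, where $a$ is a diffeomorphism. Its value was known for linear $a$, and the nonlinear case was left open by Ignat, Pinasco, Rossi and San Antol\'{\i}n. We prove that the formula for linear maps holds whenever $a$ has constant Jacobian and its derivative grows more slowly than any power. For $d\ge2$ this growth condition is optimal. For every bi-Lipschitz map we find the best lower and upper bounds in terms of $a$ and the integral of $\psi$. We also show that the eigenvalue is positive if and only if, for some $N$, the inequality $|a^N(B)|+|a^{-N}(B)|\ge3|B|$ holds for all balls $B$ of some fixed radius. This characterizes exponential decay for the linear evolution problem.
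\end{abstract}

\maketitle

\section{Introduction}

Consider a population with density $u(x,t)$ whose individuals jump between $x$ and $y$ at a symmetric rate $K(x,y)$. The density then solves the nonlocal diffusion equation
\begin{equation}\label{evol}
u_t(x,t)=\int_{\rrd}K(x,y)(u(y,t)-u(x,t))\,dy;
\end{equation}
see the book \cite{AMRT}. For the usual convolution kernels, solutions in the whole space decay only like a power of $t$, \cite{CCR}. An example in \cite{IR} shows that other kernels can produce exponential decay. To explain it, Ignat, Rossi and San Antol\'{\i}n \cite{IRS} considered the kernels
\begin{equation}\label{kernel}
K(x,y)=\psi(y-a(x))+\psi(x-a(y)),
\end{equation}
with $a$ a diffeomorphism of $\rrd$, and estimated for $p=2$ the first eigenvalue
\begin{equation}\label{eig}
\lambda_{1,p}(\rrd)=\inf_{0\ne u\in L^p(\rrd)}
\frac{\displaystyle\int_{\rrd}\int_{\rrd}K(x,y)|u(x)-u(y)|^p\,dx\,dy}{\displaystyle\int_{\rrd}|u(x)|^p\,dx}.
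\end{equation}
They found a positive lower bound when the Jacobian of $a$ stays away from one, and an upper bound when $a$ is homogeneous of degree one. For $a(x)=Ax$ they proved that
\begin{equation}\label{formula}
\lambda_{1,p}(\rrd)=2\,\big|1-\alpha^{-1/p}\big|^p\int_{\rrd}\psi,
\end{equation}
where $\alpha=|\det A|$. Together with Pinasco \cite{IPRS} they extended \eqref{formula} to all $1\le p<\infty$, and they posed the case of a general diffeomorphism as an open problem. Both proofs of \eqref{formula} use the Jordan form of $A$. Note also that a homogeneous map which is differentiable at the origin is linear, so the upper bound in \cite{IRS} does not apply to any smooth nonlinear map.

Our aim is to treat nonlinear maps. Throughout, $1\le p<\infty$ and $\psi\in L^1(\rrd)$ is nonnegative with $\int\psi>0$. We do not require $\psi$ to be bounded or compactly supported. By a diffeomorphism we mean any homeomorphism $a$ of $\rrd$ such that $a$ and $a^{-1}$ are locally Lipschitz; it is bi-Lipschitz if both are globally Lipschitz. We write $a^n$ for the iterates of $a$, $|E|$ for the Lebesgue measure of a set $E$, $J_a=|\det Da|$, and
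$$
m=\operatorname*{ess\,inf}_{\rrd}J_{a^{-1}},\qquad
M=\operatorname*{ess\,sup}_{\rrd}J_{a^{-1}},\qquad
\gamma(a)=\liminf_{R\to\infty}\frac{\log^+\|Da\|_{L^\infty(B_R)}}{\log R}.
$$
In particular $\gamma(a)=0$ for every Lipschitz map.

Our first result bounds the eigenvalue on both sides by means of the Jacobian.

\begin{theorem}\label{teo.jac}
Let $a$ be a diffeomorphism with $M<\infty$. Then
$$
\min_{m\le t\le M}|1-t^{1/p}|\le
\left(\frac{\lambda_{1,p}(\rrd)}{2\int\psi}\right)^{1/p}
\le\max_{m\le t\le M}|1-t^{1/p}|+10\,d\,\gamma(a).
$$
In particular, \eqref{formula} holds whenever $J_a\equiv\alpha$ is constant and $\gamma(a)=0$.
\end{theorem}

For $p=2$ the first inequality is \cite[Theorem 1.2]{IRS}; the new part is the second one.

When the Jacobian is not constant, the best bounds depend on the volumes of the successive images of balls. Given positive numbers $w_0,\dots,w_N$, $N\ge1$, consider the discrete Dirichlet eigenvalue
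$$
\sigma_N(w_0,\dots,w_N)=\min\left\{\frac{\sum_{n=0}^N|f_{n+1}-f_n|^pw_n}{\sum_{n=1}^N|f_n|^pw_n}\ :\ f_0=f_{N+1}=0,\ f\ne0\right\}.
$$
For a ball $B$ put $\sigma_N(a,B)=\sigma_N(|B|,|a(B)|,\dots,|a^N(B)|)$, and define
$$
\Lo_p(a)=\inf_{N\ge1}\ \inf_{r>0}\ \inf_{x\in\rrd}\sigma_N(a,B_r(x)),\qquad
\Up_p(a)=\inf_{N\ge1}\ \liminf_{r\to\infty}\ \inf_{x\in\rrd}\sigma_N(a,B_r(x)).
$$
Thus $\Lo_p$ involves all balls and $\Up_p$ only the large ones. Let $a_z(x)=a(x)+z$.

\begin{theorem}\label{teo.opt}
Let $a$ be bi-Lipschitz. Then
\begin{equation}\label{opt}
2\left(\int_{\rrd}\psi\right)\inf_{z\in\operatorname{supp}\psi}\Lo_p(a_z)
\ \le\ \lambda_{1,p}(\rrd)\ \le\ 2\left(\int_{\rrd}\psi\right)\Up_p(a).
\end{equation}
Both bounds are optimal for each such map $a$, in the sense that
\begin{equation}\label{opt2}
\inf_\psi\frac{\lambda_{1,p}(\rrd)}{2\int\psi}=\inf_{z\in\rrd}\Lo_p(a_z),\qquad
\sup_\psi\frac{\lambda_{1,p}(\rrd)}{2\int\psi}=\Up_p(a).
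\end{equation}
In \eqref{opt2} it suffices to take bounded $\psi$ with compact support. The lower bound and its optimality hold for every diffeomorphism.
\end{theorem}

The upper bound also decides whether the eigenvalue vanishes.

\begin{theorem}\label{teo.pos}
Let $a$ be bi-Lipschitz. For every $p$ and $\psi$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda_{1,p}(\rrd)>0$;
\item[(b)] $\Up_p(a)>0$;
\item[(c)] there exist $N\ge1$ and $r>0$ such that
\begin{equation}\label{balls}
|a^N(B)|+|a^{-N}(B)|\ge3|B|\qquad\text{for every ball $B$ of radius $r$.}
\end{equation}
\end{enumerate}
\end{theorem}

One would like to have these results with no condition on $Da$. For $d\ge2$ this is impossible, and neither of our two growth conditions can be relaxed.

\begin{theorem}\label{teo.ex}
Let $d\ge2$ and write the points of $\rrd$ as $(x,y,\xi)\in\rr\times\rr\times\rr^{d-2}$.
\begin{enumerate}
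\item[(i)] For $\alpha>0$ and $0<\gamma\le2$, the smooth diffeomorphism
\begin{equation}\label{henon}
a(x,y,\xi)=\big(y,\ 2(1+\alpha)\,y\,(1+y^2)^{\gamma/2}-\alpha x,\ \xi\big)
\end{equation}
has $J_a\equiv\alpha$ and $\gamma(a)=\gamma$. If $p>1$, then $\lambda_{1,p}(\rrd)$ is strictly larger than the right hand side of \eqref{formula}. If $\alpha=1$ and $p\ge1$, then $\lambda_{1,p}(\rrd)\ge c\gamma^p$ with $c=c(d,p,\psi)>0$.
\item[(ii)] Let $\Phi:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a smooth diffeomorphism with $1\le J_a\le4$ and $|Da(X)|\le2\Phi(|X|)$, $X\in\rrd$, such that $\lambda_{1,p}(\rrd)>0$ for all $p$ and $\psi$, whereas $\Up_p(a)=0$ and \eqref{balls} fails for all $N$ and $r$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $d\ge2$ and let $\Phi\ge1$ be nondecreasing. By Theorems \ref{teo.jac} and \ref{teo.ex}, formula \eqref{formula} holds for all diffeomorphisms with constant Jacobian and $|Da(X)|=O(\Phi(|X|))$ if and only if
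$$
\liminf_{R\to\infty}\frac{\log\Phi(R)}{\log R}=0.
$$
Moreover, the error term in Theorem \ref{teo.jac} has the right order as $\gamma(a)\to0$.
\end{remark}

\begin{remark}
Let $a$ be bi-Lipschitz with $a(x)-Ax$ bounded, for an invertible matrix $A$. Then each $a^n-A^n$ is bounded, so $|a^n(B_r(x))|/|B_r|\to|\det A|^n$ as $r\to\infty$, uniformly in $x$. Lemma \ref{lem.disc} below gives $\Up_p(a)=|1-|\det A|^{-1/p}|^p$. Hence $\lambda_{1,p}(\rrd)>0$ exactly when $|\det A|\ne1$, even if $J_a$ takes values on both sides of one. If in addition $a$ is the identity on some ball, then $\Lo_p(a)=0$. So $\lambda_{1,p}(\rrd)$ is in general not determined by $a$ and $\int\psi$. When the bounds in \eqref{opt} differ we do not compute its value for an individual $\psi$.
\end{remark}

\begin{remark}
If $a$ is homogeneous of degree one, scaling gives $\Up_p(a)=\Lo_p(a)$. By Lemma \ref{lem.low} below, the upper bound in \eqref{opt} for $p=2$ is then that of \cite[Theorem 1.3]{IRS}, which is therefore optimal.
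\end{remark}

Let us apply these results to \eqref{evol}. For $M<\infty$ the operator in \eqref{evol} is bounded and self-adjoint on $L^2(\rrd)$, and the top of its spectrum is $-\lambda_{1,2}(\rrd)/2$. Hence
$$
\sup_{\|u(\cdot,0)\|_{2}=1}\|u(\cdot,t)\|_{2}^2=e^{-\lambda_{1,2}(\rrd)\,t}.
$$
For bi-Lipschitz maps, \eqref{balls} is thus necessary and sufficient for uniform exponential decay in $L^2(\rrd)$. A volume preserving Lipschitz map never gives such decay, but the volume preserving polynomial map $(x,y)\mapsto(y,4y+4y^3-x)$ does.

The proofs are self-contained, but several ideas come from other settings. The reduction of a composition operator to weighted shifts along orbits, as in Lemma \ref{lem.low}, is classical; see \cite{AL}. Condition \eqref{balls} is a large scale version of uniform expansivity, which was related to the spectrum in \cite{EH,H} and described for composition operators through the measures of iterated sets in \cite{Ma}. Averaging $p$-th powers and passing to almost invariant densities are standard tools in the theory of amenability, \cite[Appendix G]{BHV}; see \cite{Roe} for a related averaging over Lipschitz actions. Finally, \eqref{henon} is a map of H\'enon type, and we use the usual invariant regions of such maps, \cite{FM}.

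In Section \ref{sec.test} we construct test functions and prove Theorem \ref{teo.jac}. Theorem \ref{teo.opt} is proved in Section \ref{sec.opt} and Theorem \ref{teo.pos} in Section \ref{sec.pos}. Section \ref{sec.ex} contains the examples of Theorem \ref{teo.ex}.

\section{Test functions. Proof of Theorem \ref{teo.jac}}\label{sec.test}

From now on we normalize $\int\psi=1$ and put $\mu_p(\psi)=\lambda_{1,p}(\rrd)/2$. The symmetry of $K$ and the substitution $y=a(x)+z$ give
$$
\mu_p(\psi)=\inf_{\|u\|_p=1}\E_\psi(u),\qquad
\E_\psi(u)=\int_{\rrd}\psi(z)\,\|u-u\circ a_z\|_p^p\,dz.
$$
Since $\E_\psi(|u|)\le\E_\psi(u)$, it is enough to consider $u\ge0$. Let $\tau_zu=u(\cdot+z)$, so that $u\circ a_z=(\tau_zu)\circ a$. A change of variables shows that
\begin{equation}\label{cv}
m\|u\|_p^p\le\|u\circ a_z\|_p^p\le M\|u\|_p^p.
\end{equation}
For $s,t\ge0$ we have $|s-t|^p\le|s^p-t^p|\le p|s-t|(s+t)^{p-1}$. Hence, by H\"older's inequality,
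\begin{equation}\label{mazur}
\|u-v\|_p^p\le\|u^p-v^p\|_1\le p\,\|u-v\|_p\,(\|u\|_p+\|v\|_p)^{p-1}\qquad\text{for }u,v\ge0.
\end{equation}

Our test functions are $\ell^p$-sums over the images of a ball. These images need not be disjoint, which is why no normal form for $a$ is required.

\begin{lemma}\label{lem.test}
Let $B$ be a ball, $E_n=a^n(B)$ and $w_n=|E_n|$. For a nonzero finitely supported sequence $(f_n)_{n\in\mathbb Z}$ put
$$
u=\Big(\sum_n|f_n|^p\chi_{E_n}\Big)^{1/p},\qquad
Q(f)=\frac{\sum_n|f_{n+1}-f_n|^pw_n}{\sum_n|f_n|^pw_n}.
$$
Then $\|u-u\circ a\|_p^p\le Q(f)\|u\|_p^p$. Assume in addition that $M<\infty$, that $B$ has radius $r\ge1$ and that, whenever $f_n\ne0$, the map $a^n$ is $\ell$-Lipschitz on $\overline B$ and $w_n\ge\kappa|B|$, with $\kappa>0$. Then
\begin{equation}\label{test}
\mu_p(\psi)^{1/p}\le Q(f)^{1/p}+
\left(M\int_{\rrd}\psi(z)\min\Big\{2,\frac{C_d(\ell+|z|)^d}{\kappa r}\Big\}\,dz\right)^{1/p}.
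\end{equation}
\end{lemma}

\begin{proof}
We have $\|u\|_p^p=\sum|f_n|^pw_n$ and $u\circ a=(\sum|f_{n+1}|^p\chi_{E_n})^{1/p}$. The triangle inequality in $\ell^p$ gives
$$
|u-u\circ a|^p\le\sum_n|f_{n+1}-f_n|^p\chi_{E_n}
$$
at every point, and the first assertion follows by integration.

By \eqref{cv} and \eqref{mazur},
$$
\|u\circ a-u\circ a_z\|_p^p\le M\|u^p-\tau_zu^p\|_1\le M\sum_n|f_n|^p\,|E_n\triangle(E_n-z)|.
$$
Let $f_n\neq0$. Each point of $E_n\triangle(E_n-z)$ lies within distance $|z|$ of $\partial E_n=a^n(\partial B)$. The sphere $\partial B$ is covered by at most $Cr^{d-1}$ unit balls centered on it. Therefore $E_n\triangle(E_n-z)$ is covered by as many balls of radius $\ell+|z|$, and
$$
|E_n\triangle(E_n-z)|\le\min\Big\{2,\frac{C_d(\ell+|z|)^d}{\kappa r}\Big\}\,w_n.
$$
Minkowski's inequality for the measure $\psi(z)\,dx\,dz$ now gives \eqref{test}.
\end{proof}

Next we estimate $\sigma_N$. Note that it is continuous and homogeneous of degree zero in the weights.

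\begin{lemma}\label{lem.disc}
If $t_n=w_n/w_{n+1}$ belongs to a compact interval $I\subset[0,\infty)$ for $0\le n<N$, then
$$
\min_{t\in I}|1-t^{1/p}|\le\sigma_N(w_0,\dots,w_N)^{1/p}\le\max_{t\in I}|1-t^{1/p}|+\frac5{N+1}.
$$
\end{lemma}

\begin{proof}
The quotient $\sum|f_{n+1}|^pw_n/\sum|f_n|^pw_n$ belongs to $I$, so the lower bound follows from the triangle inequality. For the upper bound let $g_n=\min\{n,N+1-n\}$ and take $f_n=g_nw_n^{-1/p}$ for $1\le n\le N$. With any choice of $t_N\in I$,
$$
|f_{n+1}-f_n|\,w_n^{1/p}=|t_n^{1/p}g_{n+1}-g_n|\le|1-t_n^{1/p}|\,g_{n+1}+1,\qquad0\le n\le N.
$$
Moreover $\sum_{n=0}^Ng_n=\lfloor(N+1)^2/4\rfloor\ge(N+1)^2/5$, and by Jensen's inequality
$$
\sum_{n=1}^N|f_n|^pw_n=\sum_{n=0}^Ng_{n+1}^p\ge(N+1)\Big(\frac{N+1}5\Big)^p.
$$
We conclude by Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.jac}]
The lower bound follows from $\|u-u\circ a_z\|_p\ge|\,\|u\|_p-\|u\circ a_z\|_p|$ and \eqref{cv}.

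Write $\gamma=\gamma(a)$. By \eqref{cv} we always have $\mu_p(\psi)^{1/p}\le1+M^{1/p}\le|1-M^{1/p}|+2$, which proves the upper bound if $2d\gamma\ge1$. Otherwise, fix an integer $N\ge1$ with $2dN\gamma<1$, and $\gamma'>\gamma$ with $2dN\gamma'<1$. There are arbitrarily large $R$ such that $a$ is $L$-Lipschitz on $\overline B_R$ with $L=R^{\gamma'}$. Put $r=R^{1/2}$.

For large $R$ we have $r\ge\max\{1,|a(0)|\}$ and $(2L)^Nr\le R$. Since $a(\overline B_s)\subset\overline B_{2Ls}$ for $r\le s\le R$, the sets $a^n(\overline B_r)$, $0\le n\le N$, stay in $\overline B_R$. Hence these iterates are $L^N$-Lipschitz on $\overline B_r$. Also, $w_n=|a^n(B_r)|$ satisfies $m\le w_n/w_{n+1}\le M$.

Apply \eqref{test} with $\ell=L^N$, $\kappa=\min\{1,M^{-N}\}$ and a minimizer $f$ for $\sigma_N(a,B_r)$, extended by zero. Since $\ell^d/r=R^{dN\gamma'-1/2}\to0$, the last term in \eqref{test} tends to zero by dominated convergence. Lemma \ref{lem.disc} then gives
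$$
\mu_p(\psi)^{1/p}\le\max_{m\le t\le M}|1-t^{1/p}|+\frac5{N+1}.
$$
If $\gamma=0$ we let $N\to\infty$. If $\gamma>0$ we take the largest admissible $N$, for which $N+1\ge1/(2d\gamma)$.
\end{proof}

\section{Optimal bounds for the first eigenvalue. Proof of Theorem \ref{teo.opt}}\label{sec.opt}

To show optimality we go in the opposite direction, from functions to sequences. Let $\|u\|_p=1$ and $u\circ a\in L^p(\rrd)$. Given $N\ge1$, put
\begin{equation}\label{F}
F_n=u\circ a^n\quad(1\le n\le N),\qquad F_0=F_{N+1}=0.
\end{equation}
Changing variables in each term we obtain
\begin{equation}\label{orbit}
\begin{aligned}
\sum_{n=1}^N\int_{\rrd}|F_n|^pJ_{a^n}&=N,\\
\sum_{n=0}^N\int_{\rrd}|F_{n+1}-F_n|^pJ_{a^n}&=\|u\circ a\|_p^p+(N-1)\|u-u\circ a\|_p^p+1.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem.low}
For every diffeomorphism $a$ we have $\Lo_p(a)=\inf_{\|u\|_p=1}\|u-u\circ a\|_p^p$. The infimum does not change if $u$ is required to be bounded and compactly supported.
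\end{lemma}

\begin{proof}
By Lemma \ref{lem.test}, the restricted infimum is at most $\Lo_p(a)$. Conversely, let $\|u\|_p=1$; we may assume that $u\circ a\in L^p(\rrd)$. For almost every $x$ and all $n$, we have $|a^n(B_r(x))|/|B_r|\to J_{a^n}(x)\in(0,\infty)$ as $r\to0$. By the continuity of $\sigma_N$,
$$
\Lo_p(a)\sum_{n=1}^N|F_n|^pJ_{a^n}\le\sum_{n=0}^N|F_{n+1}-F_n|^pJ_{a^n}\qquad\text{almost everywhere.}
$$
Integrate, use \eqref{orbit}, divide by $N$ and let $N\to\infty$.
\end{proof}

In the next two lemmas $a$ is bi-Lipschitz, and $L\ge1$ is a Lipschitz constant for $a$ and $a^{-1}$. We consider the class of slowly varying functions
$$
\mathcal S_\eps=\big\{v>0\ :\ \|v\|_p=1,\ \ v(x)\le e^{\eps|x-y|}v(y)\text{ for all }x,y\in\rrd\big\}.
$$
On this class the previous argument works with large balls.

\begin{lemma}\label{lem.slow}
If $v_i\in\mathcal S_{\eps_i}$ and $\eps_i\to0$, then $\Up_p(a)\le\liminf_i\|v_i-v_i\circ a\|_p^p$.
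\end{lemma}

\begin{proof}
Fix $N$ and $r$, and let $s=\inf_x\sigma_N(a,B_r(x))$. Define $F_n$ by \eqref{F} with $u=v_i$. On the set of triples $(n,x,y)$ with $0\le n\le N$ and $|x-y|<r$, consider the measure $|B_r|^{-1}J_{a^n}(y)\,dx\,dy$, with counting measure in $n$. Denote its $L^p$-norm by $\|\cdot\|_*$. Since $\int_{B_r(x)}J_{a^n}=|a^n(B_r(x))|$, using $(F_n(x))_n$ in the definition of $\sigma_N(a,B_r(x))$ and integrating in $x$ gives
\begin{equation}\label{star}
s^{1/p}\|F_n(x)\|_*\le\|F_{n+1}(x)-F_n(x)\|_*.
\end{equation}
For $|x-y|<r$ and $0\le k\le N+1$ we have $|F_k(x)-F_k(y)|\le\delta_iF_k(y)$, where $\delta_i=e^{\eps_iL^Nr}-1\to0$. Furthermore, $\|F_n(y)\|_*^p$ and $\|F_{n+1}(y)-F_n(y)\|_*^p$ are the two quantities in \eqref{orbit}, and $\|F_{n+1}(y)\|_*^p=N\|v_i\circ a\|_p^p\le NM$. Replacing $x$ by $y$ in \eqref{star} we thus get
$$
(1-\delta_i)(sN)^{1/p}\le\big(N\|v_i-v_i\circ a\|_p^p+M+1\big)^{1/p}+\delta_i(1+M^{1/p})N^{1/p}.
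$$
Hence $s\le\liminf_i\|v_i-v_i\circ a\|_p^p+(M+1)/N$. Let $r\to\infty$ and then $N\to\infty$.
\end{proof}

The main step is to find a single $\psi$ for which every test function can be replaced by a slowly varying one. We spread the mass of $\psi$ evenly over many separated scales.

\begin{lemma}\label{lem.scales}
For every $\eps>0$ there is a probability density $\psi_\eps$ with the following property. For each $u\ge0$ with $\|u\|_p=1$ there exists $v\in\mathcal S_\eps$ such that
$$
\|v-v\circ a\|_p\le\E_{\psi_\eps}(u)^{1/p}+\eps.
$$
\end{lemma}

\begin{proof}
Let $k\in\mathbb N$ and $R>L$ be large numbers, to be chosen independently of $u$. Let $\eta(z)=c_de^{-|z|}$ with $\int\eta=1$, and put
$$
\eta_j(z)=R^{-jd}\eta(z/R^j),\qquad\psi_\eps=\frac1k\sum_{j=1}^k\eta_{j+1},\qquad
\mathcal M_jg(x)=\Big(\int_{\rrd}\eta_j(z)|g(x+z)|^p\,dz\Big)^{1/p}.
$$
By Fubini's theorem and the triangle inequality in $L^p(\eta_j\,dz)$,
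\begin{equation}\label{contr}
\|\mathcal M_jg\|_p=\|g\|_p,\qquad\|\mathcal M_jg-\mathcal M_j\tilde g\|_p\le\|g-\tilde g\|_p.
\end{equation}
The functions $v_j=\mathcal M_ju$ are positive and have norm one. By the form of $\eta$,
\begin{equation}\label{harnack}
v_j^p(x)\le e^{|x-y|/R^j}v_j^p(y).
\end{equation}

\textbf{Step I.} We compare $v_j$ with $g=v_{j+1}\circ a$. The triangle inequality in $L^p(\eta_{j+1}\,dz)$ gives
$$
|u(x)-g(x)|^p\le\int_{\rrd}\eta_{j+1}(z)|u(x)-u(a(x)+z)|^p\,dz.
$$
Hence, by \eqref{contr}, $\|v_j-\mathcal M_jg\|_p\le\|u-g\|_p\le\E_{\eta_{j+1}}(u)^{1/p}$. By \eqref{harnack}, the quotient $g^p(x+z)/g^p(x)$ lies between $e^{-L|z|/R^{j+1}}$ and $e^{L|z|/R^{j+1}}$. Integrating against $\eta_j$ we find
$$
(1+L/R)^{-d}g^p\le(\mathcal M_jg)^p\le(1-L/R)^{-d}g^p.
$$
Since $\|g\|_p^p\le M$, it follows that $\|\mathcal M_jg-g\|_p\le\delta(R)$, where $\delta(R)$ does not depend on $u$ or $j$ and tends to zero as $R\to\infty$. Therefore
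\begin{equation}\label{step}
\|v_j-v_{j+1}\circ a\|_p\le\E_{\eta_{j+1}}(u)^{1/p}+\delta(R).
\end{equation}

\textbf{Step II.} We remove the shift of the index by averaging. Let
$$
v=\Big(\frac1k\sum_{j=1}^kv_j^p\Big)^{1/p},\qquad\tilde v=\Big(\frac1k\sum_{j=1}^kv_{j+1}^p\Big)^{1/p}.
$$
By \eqref{harnack}, $v\in\mathcal S_{1/R}$. The triangle inequality in $\ell^p$ and \eqref{step} give
$$
\|v-\tilde v\circ a\|_p\le\Big(\frac1k\sum_{j=1}^k\|v_j-v_{j+1}\circ a\|_p^p\Big)^{1/p}\le\E_{\psi_\eps}(u)^{1/p}+\delta(R).
$$
On the other hand, by \eqref{cv} and \eqref{mazur},
$$
\|\tilde v\circ a-v\circ a\|_p^p\le M\|\tilde v^p-v^p\|_1=\frac Mk\|v_{k+1}^p-v_1^p\|_1\le\frac{2M}k.
$$
It remains to choose $k$ and $R$ so that $1/R\le\eps$ and $\delta(R)+(2M/k)^{1/p}\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.opt}]
The lower bound in \eqref{opt} follows from Lemma \ref{lem.low} applied to each $a_z$. To see that it is optimal, fix $z_0$ and a bounded, compactly supported $u$ with $\|u\|_p=1$. Since $J_{a^{-1}}$ is locally bounded, $z\mapsto u\circ a_z$ is continuous with values in $L^p(\rrd)$. Thus for $\psi=|B_\delta|^{-1}\chi_{B_\delta(z_0)}$ we have $\E_\psi(u)\to\|u-u\circ a_{z_0}\|_p^p$ as $\delta\to0$. By Lemma \ref{lem.low}, $\inf_\psi\mu_p(\psi)\le\Lo_p(a_{z_0})$. So far $a$ can be any diffeomorphism.

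Now let $a$ be bi-Lipschitz and fix $N$. Apply \eqref{test} to a minimizer for $\sigma_N(a,B_r(x))$, with $\ell=L^N$ and $\kappa=L^{-dN}$. The last term there does not depend on $x$ and tends to zero as $r\to\infty$. Hence $\mu_p(\psi)\le\Up_p(a)$.

Let $S=\sup_\psi\mu_p(\psi)$. Lemma \ref{lem.scales}, applied to an almost minimizer of $\E_{\psi_\eps}$, yields $v\in\mathcal S_\eps$ with $\|v-v\circ a\|_p\le S^{1/p}+2\eps$. Letting $\eps\to0$, Lemma \ref{lem.slow} gives $\Up_p(a)\le S$. Finally, by \eqref{cv},
$$
|\mu_p(\psi)-\mu_p(\tilde\psi)|\le(1+M^{1/p})^p\|\psi-\tilde\psi\|_1,
$$
so bounded densities with compact support give the same supremum.
\end{proof}

\section{Positivity of the first eigenvalue. Proof of Theorem \ref{teo.pos}}\label{sec.pos}

We first separate the effect of $a$ from that of the translations. The two lemmas of this section need no Lipschitz bound.

\begin{lemma}\label{lem.sep}
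Assume that $0<m\le M<\infty$. For $\theta>0$ and $\rho\in L^1(\rrd)$ let
$$
\Delta_\theta(\rho)=\int_{\rrd}\psi(z)\|\rho-\theta\,\rho\circ a_z\|_1\,dz.
$$
There is a constant $C=C(d,\psi,m,M,\theta)$ such that, for all $h\in\rrd$,
$$
\|\rho-\tau_h\rho\|_1\le C(1+|h|)\Delta_\theta(\rho),\qquad\|\rho-\theta\,\rho\circ a\|_1\le C\Delta_\theta(\rho).
$$
\end{lemma}

\begin{proof}
Put $e(z)=\|\rho-\theta\,\rho\circ a_z\|_1$ and $\omega(h)=\|\rho-\tau_h\rho\|_1$. By \eqref{cv},
\begin{equation}\label{eo}
\theta m\,\omega(h)\le e(z)+e(z+h),\qquad e(0)\le e(z)+\theta M\omega(z).
\end{equation}
Choose $c>0$ and a bounded set $G$ of positive measure on which $\psi\ge c$. Then $\int_Ge\le\Delta_\theta(\rho)/c$. By the continuity of translations in $L^1$, there is $r_0>0$ such that $|G\cap(G-h)|\ge|G|/2$ for $|h|\le r_0$. Integrating the first inequality of \eqref{eo} over $z\in G\cap(G-h)$ gives $\omega(h)\le C\Delta_\theta(\rho)$ for $|h|\le r_0$. Since $\omega$ is subadditive, the first estimate follows. The second one is obtained by integrating the other inequality of \eqref{eo} over $G$.
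\end{proof}

Observe that \eqref{cv}, \eqref{mazur} and Jensen's inequality give
\begin{equation}\label{DE}
\Delta_1(u^p)\le p(1+M^{1/p})^{p-1}\E_\psi(u)^{1/p}\qquad\text{for }u\ge0,\ \|u\|_p=1.
\end{equation}

\begin{lemma}\label{lem.reiter}
Assume that $0<m\le M<\infty$. Then $\lambda_{1,p}(\rrd)=0$ if and only if there are probability densities $\rho_i$ such that
\begin{equation}\label{reiter}
\|\rho_i-\rho_i\circ a\|_1\to0\qquad\text{and}\qquad\|\rho_i-\tau_h\rho_i\|_1\to0\quad\text{for every }h\in\rrd.
\end{equation}
In particular, the positivity of $\lambda_{1,p}(\rrd)$ depends neither on $p$ nor on $\psi$.
\end{lemma}

\begin{proof}
If $u_i\ge0$, $\|u_i\|_p=1$ and $\E_\psi(u_i)\to0$, then $\rho_i=u_i^p$ satisfies \eqref{reiter} by \eqref{DE} and Lemma \ref{lem.sep}. Conversely, given \eqref{reiter}, let $u_i=\rho_i^{1/p}$. By \eqref{cv} and \eqref{mazur},
$$
\|u_i-u_i\circ a_z\|_p^p\le\|\rho_i-\rho_i\circ a\|_1+M\|\rho_i-\tau_z\rho_i\|_1,
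$$
and $\E_\psi(u_i)\to0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.pos}]
The equivalence of (a) and (b) follows from Lemma \ref{lem.reiter} and the second identity in \eqref{opt2}. By the same lemma, we may take $p=1$ when comparing (a) and (c).

\textbf{Step I.} Assume (a), that is, $\mu=\mu_1(\psi)>0$. Fix $N\ge1+12/\mu^2$. For a ball $B$ of radius $r$ let $w_n=|a^n(B)|$ and $s_j=w_j+w_{-j}$. For $1\le j\le N$ apply \eqref{test} to the characteristic function $f$ of $\{-j<n\le j\}$, with $\ell=L^N$ and $\kappa=L^{-dN}$. If $r$ is large enough, independently of the center of $B$, the last term in \eqref{test} is at most $\mu/2$. Then $Q(f)\ge\mu/2$, which means that
$$
s_j\ge\frac\mu2\sum_{-j<n\le j}w_n\ge\frac\mu2\Big(w_0+\sum_{i=1}^{j-1}s_i\Big),\qquad1\le j\le N.
$$
In particular $s_j\ge\mu w_0/2$ for these $j$, and so $s_N\ge(N-1)\mu^2w_0/4\ge3w_0$. This is \eqref{balls}.

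\textbf{Step II.} Assume that (c) holds and (a) fails. By Lemma \ref{lem.reiter}, $\mu_1(\psi_\eps)=0$ for every $\eps$. Lemma \ref{lem.scales} then gives $v_i\in\mathcal S_{\eps_i}$, with $\eps_i\to0$, such that $\|v_i-v_i\circ a\|_1\to0$. Composition with $a^{\pm1}$ is bounded on $L^1(\rrd)$, so $\|v_i\circ a^{N}\|_1+\|v_i\circ a^{-N}\|_1\to2$. However, by \eqref{balls},
\begin{align*}
\|v_i\circ a^{N}\|_1+\|v_i\circ a^{-N}\|_1
&=\frac1{|B_r|}\int_{\rrd}\int_{B_r(x)}v_i(y)\big(J_{a^{-N}}(y)+J_{a^N}(y)\big)\,dy\,dx\\
&\ge3e^{-\eps_ir}\int_{\rrd}v_i(x)\,dx,
\end{align*}
and the right hand side tends to $3$, a contradiction.
\end{proof}

\section{Maps with unbounded derivative. Proof of Theorem \ref{teo.ex}}\label{sec.ex}

We begin with the map \eqref{henon}. The space is covered by
$$
V^+=\{|x|\le|y|\}\qquad\text{and}\qquad V^-=\{|y|\le|x|\},
$$
and we show that about $1/\gamma$ iterations make these sets thin. Let $\mathbf e_1,\mathbf e_2$ be the first two coordinate vectors.

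\begin{lemma}\label{lem.thin}
Let $a$ be given by \eqref{henon} and let $N$ be an integer with $N\gamma\ge1$. Then the sets $a^N(V^+)+2k\mathbf e_1$, $k\in\mathbb Z$, are pairwise disjoint, and so are the sets $a^{-N}(V^-)+2k\mathbf e_2$, $k\in\mathbb Z$.
\end{lemma}

\begin{proof}
We omit the variable $\xi$. Let $\langle y\rangle=(1+y^2)^{1/2}$ and $\varphi(y)=2(1+\alpha)y\langle y\rangle^\gamma$. We claim that
\begin{equation}\label{expand}
|\varphi(s)-\varphi(t)|\ge(1+\alpha)\max\{\langle s\rangle,\langle t\rangle\}^\gamma\,|s-t|.
\end{equation}
As $\varphi$ is odd we may assume that $s\ge|t|$. If $t\ge0$, then $s\langle s\rangle^\gamma-t\langle t\rangle^\gamma\ge(s-t)\langle s\rangle^\gamma$. If $t<0$, the same difference is at least $s\langle s\rangle^\gamma\ge\frac12(s-t)\langle s\rangle^\gamma$. This proves \eqref{expand}.

The orbits of $a$ have the form $a^n(y_0,y_1)=(y_n,y_{n+1})$ with
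$$
y_{n+1}+\alpha y_{n-1}=\varphi(y_n).
$$
If $|y_{n-1}|\le|y_n|$, then $|y_{n+1}|\ge2(1+\alpha)|y_n|-\alpha|y_{n-1}|\ge|y_n|$. So $(|y_n|)_{n\ge0}$ is nondecreasing for an orbit that starts in $V^+$.

Take two such orbits with $y_{N+1}=y'_{N+1}$. Put $\delta_n=|y_n-y_n'|$ and $q=\max\{\langle y_0\rangle,\langle y_0'\rangle\}\ge1$. By \eqref{expand},
$$
\delta_{n+1}+\alpha\delta_{n-1}\ge(1+\alpha)q^\gamma\delta_n,\qquad1\le n\le N.
$$
Hence $\delta_{n+1}\le\delta_n$ implies $\delta_{n-1}\ge q^\gamma\delta_n\ge\delta_n$. Starting from $\delta_{N+1}=0$ we obtain
$$
2q>\delta_0\ge q^{N\gamma}\delta_N\ge q\,\delta_N.
$$
Thus two points of $a^N(V^+)$ with the same second coordinate have first coordinates at distance less than $2$. This is the first assertion.

Exchanging $x$ and $y$ conjugates $a^{-1}$ to the map \eqref{henon} with $1/\alpha$ in place of $\alpha$, and it exchanges $V^+$ and $V^-$. This gives the second assertion.
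\end{proof}

\begin{proof}[Proof of Theorem \ref{teo.ex}(i)]
The identities $J_a\equiv\alpha$ and $\gamma(a)=\gamma$ follow by differentiation. Let $\rho$ be a probability density. For every measurable set $E$,
$$
\Big|\int_{a(E)}\rho-\int_E\rho\Big|\le\|\rho-\alpha\,\rho\circ a\|_1.
$$
If the sets $E+kh$, $k\ge0$, are pairwise disjoint, then
$$
\int_E\rho=\sum_{k\ge0}\int_{E+kh}(\rho-\tau_h\rho)\le\|\rho-\tau_h\rho\|_1.
$$
We use these two facts and Lemma \ref{lem.thin} with $N=\lceil1/\gamma\rceil\le3/\gamma$, and then Lemma \ref{lem.sep}, to get
\begin{equation}\label{gap}
1\le\int_{V^+}\rho+\int_{V^-}\rho\le2N\|\rho-\alpha\,\rho\circ a\|_1+\sum_{j=1}^2\|\rho-\tau_{2\mathbf e_j}\rho\|_1\le\frac C\gamma\,\Delta_\alpha(\rho).
\end{equation}
Here $C$ depends only on $d$, $\psi$ and $\alpha$, because $m=M=1/\alpha$. For $\alpha=1$, \eqref{gap} and \eqref{DE} give $\lambda_{1,p}(\rrd)\ge c\gamma^p$.

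Now let $p>1$, $\alpha>0$ and $t=\alpha^{-1/p}$. In view of the lower bound in Theorem \ref{teo.jac}, we have to rule out that $\mu_p(\psi)=|1-t|^p$. Suppose that this holds, and let $u_i\ge0$ be a minimizing sequence with $\|u_i\|_p=1$. The functions $u_{i,z}=t^{-1}u_i\circ a_z$ have norm one. The numbers $\|u_i-tu_{i,z}\|_p^p$ are at least $|1-t|^p$, and their integral against $\psi$ tends to $|1-t|^p$. So, along a subsequence,
$$
\|u_i-tu_{i,z}\|_p\to|1-t|\qquad\text{for almost every $z$ with }\psi(z)>0.
$$
For these $z$ we have $\|u_i-u_{i,z}\|_p\to0$. Indeed, if $t\le1$, take a functional $\phi_i$ of norm one with $\phi_i(u_i)=1$. Then $1-t\phi_i(u_{i,z})\le\|u_i-tu_{i,z}\|_p$ forces $\phi_i(u_{i,z})\to1$. Hence $\|u_i+u_{i,z}\|_p\to2$, and we use the uniform convexity of $L^p$. If $t>1$, divide by $t$ and exchange the roles of the two functions.

Since $u_{i,z}^p=\alpha\,u_i^p\circ a_z$, \eqref{mazur} and dominated convergence give $\Delta_\alpha(u_i^p)\to0$. This contradicts \eqref{gap}.
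\end{proof}

For the second example we start from a map that preserves volume only near a hyperplane. We then conjugate it so that some large balls are sent close to that hyperplane.

\begin{proof}[Proof of Theorem \ref{teo.ex}(ii)]
All the maps below act as the identity on $\xi$.

\textbf{Step I.} Let $g$ be smooth with $g(0)=0$, $\frac12\le g'\le2$, $g'=\frac12$ on $[-1,1]$ and $g'=2$ outside $[-2,2]$. The map $b(x,y)=(2x,g(y))$ is bi-Lipschitz, with $|Db|\le2$ and $1\le J_b\le4$. As $J_b=4$ for $|y|\ge2$, it satisfies \eqref{balls} with $N=1$ and $r$ large. By Theorem \ref{teo.pos} and Lemma \ref{lem.reiter}, no sequence of probability densities satisfies \eqref{reiter} for $b$. The slabs
$$
I_n=\{\tfrac34\,2^n<x\le\tfrac32\,2^n\},\qquad n\in\mathbb Z,
$$
are pairwise disjoint and $b(I_n)=I_{n+1}$.

For $k\ge1$ put $s_k=k2^k$. Let $H_k$ be a smooth area preserving diffeomorphism of the plane that equals $(x,y)\mapsto(s_kx,y/s_k)$ on the disc of radius $k$ and is the identity outside a larger disc. One can take the time $\log s_k$ map of the flow of the Hamiltonian $xy$, multiplied by a cut-off function equal to one on a sufficiently large disc.

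Choose powers of four $n_1<n_2<\cdots$ so large that $\|DH_k^{\pm1}\|_\infty^2\le\Phi(2^{n_k-2})$ and that the copy of $H_k$ centered at $2^{n_k}\mathbf e_1$ is supported in the interior of $I_{n_k}$. Let $H$ be equal to this copy on $I_{n_k}$, and to the identity outside $\Sigma=\bigcup_kI_{n_k}$. It preserves volume and each slab $I_n$. We define
$$
a=H^{-1}\circ b\circ H.
$$
Then $a(I_n)=I_{n+1}$ and $1\le J_a\le4$. In the chain rule for $Da(X)$, a factor coming from $H_k^{\pm1}$ appears only if $X\in I_{n_k}\cup I_{n_k-1}$. In that case $|X|\ge2^{n_k-2}$, so the factor has norm at most $\Phi(|X|)^{1/2}$. Hence $|Da(X)|\le2\Phi(|X|)$.

\textbf{Step II.} Given $N$ and $r$, take $k\ge\max\{N,r\}$ and $B=B_r(2^{n_k}\mathbf e_1)$. Then $H(B)\subset\{|y|\le2^{-k}\}$. The sets $b^n(H(B))$, $|n|\le k$, remain in $\{|y|\le1\}$, where $J_b=1$. Thus $|a^n(B)|=|B|$ for $|n|\le N$. Therefore \eqref{balls} fails, and $\Up_p(a)=0$ by Lemma \ref{lem.disc}.

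\textbf{Step III.} Suppose that $\lambda_{1,p}(\rrd)=0$ for $a$, and let $\rho_i$ satisfy \eqref{reiter}. Since $J_a\ge1$, for each fixed $n\ge0$ we have
$$
\int_{a^n(\Sigma)}\rho_i\ge\int_\Sigma\rho_i\circ a^n\ge\int_\Sigma\rho_i-o(1).
$$
The sets $a^{2\cdot4^l}(\Sigma)$, $l\ge0$, are pairwise disjoint, because the binary expansion of $4^j+2\cdot4^l$ determines $j$ and $l$. It follows that $\int_\Sigma\rho_i\to0$. The probability densities $\tilde\rho_i=\rho_i\circ H^{-1}$ then satisfy
$$
\|\tilde\rho_i-\rho_i\|_1\le2\int_\Sigma\rho_i\to0,\qquad
\|\tilde\rho_i-\tilde\rho_i\circ b\|_1=\|\rho_i-\rho_i\circ a\|_1\to0.
$$
So they satisfy \eqref{reiter} for $b$, which contradicts Step I.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMRT} F. Andreu-Vaillo, J. M. Maz\'on, J. D. Rossi and J. J. Toledo-Melero, \emph{Nonlocal Diffusion Problems}, Math. Surveys Monogr. 165, Amer. Math. Soc., 2010.

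\bibitem{AL} A. Antonevich and A. Lebedev, \emph{Functional Differential Equations I. $C^*$-Theory}, Longman, 1994.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem{CCR} E. Chasseigne, M. Chaves and J. D. Rossi, \emph{Asymptotic behavior for nonlocal diffusion equations}, J. Math. Pures Appl. 86 (2006), 271--291.

\bibitem{EH} M. Eisenberg and J. H. Hedlund, \emph{Expansive automorphisms of Banach spaces}, Pacific J. Math. 34 (1970), 647--656.

\bibitem{FM} S. Friedland and J. Milnor, \emph{Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems 9 (1989), 67--99.

\bibitem{H} J. H. Hedlund, \emph{Expansive automorphisms of Banach spaces, II}, Pacific J. Math. 36 (1971), 671--675.

\bibitem{IPRS} L. I. Ignat, D. Pinasco, J. D. Rossi and A. San Antol\'{\i}n, \emph{Decay estimates for nonlinear nonlocal diffusion problems in the whole space}, J. Anal. Math. 122 (2014), 375--401; arXiv:1207.2565.

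\bibitem{IR} L. I. Ignat and J. D. Rossi, \emph{Decay estimates for nonlocal problems via energy methods}, J. Math. Pures Appl. 92 (2009), 163--187.

\bibitem{IRS} L. I. Ignat, J. D. Rossi and A. San Antol\'{\i}n, \emph{Lower and upper bounds for the first eigenvalue of nonlocal diffusion problems in the whole space}, J. Differential Equations 252 (2012), 6429--6447; arXiv:1111.4114.

\bibitem{Ma} M. Maiuriello, \emph{Expansivity and strong structural stability for composition operators on $L^p$ spaces}, arXiv:2206.00353.

\bibitem{Roe} J. Roe, \emph{Warped cones and property A}, Geom. Topol. 9 (2005), 163--178.

\end{thebibliography}

\end{document}
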